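\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}
\def\proj{\operatorname{proj}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Id{\mathrm{Id}}
\def\Jb{J_{\rm bd}}
\def\Jr{J_{\rm r}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Dimension asymptotics for non-escaping points of Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the first three terms in the asymptotic expansion of the Hausdorff dimension
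of the radial Julia set of an arbitrary Zorich map. Under a mild smoothness hypothesis
we also find the fourth term, which is given by the growth rate of a product of random matrices.
For exponential functions we obtain the dimension up to an error smaller than every term of
the logarithmic expansion.
\end{abstract}

\section{Introduction}\label{intro}
For an entire function $f$, let $J(f)$ be the \emph{Julia set}, that is, the set of non-normality
of the iterates $f^n$, and let $I(f)$ be the \emph{escaping set}, on which $f^n\to\infty$.
The basic examples are the maps $E_\lambda(z):=\lambda e^z$ with small $\lambda\neq0$.
They have an attracting fixed point, and the Julia set is the complement of its basin;
see~\cite{DK}. By a theorem of McMullen~\cite{McM} we have $\dim J(E_\lambda)=2$, where $\dim$
stands for Hausdorff dimension.

The \emph{radial Julia set} $\Jr(E_\lambda):=J(E_\lambda)\setminus I(E_\lambda)$ and its subset
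$\Jb(E_\lambda)$ of points with bounded orbit are much smaller. Karpi\'nska~\cite{Kar} proved that
$\dim\Jb(E_\lambda)$ exceeds $1$ for $0<\lambda<1/e$ and tends to $1$ as $\lambda\to0$.
Urba\'nski and Zdunik~\cite{UZ} showed that $\dim\Jr(E_\lambda)=\dim\Jb(E_\lambda)<2$.

In $\R^d$, $d\geq2$, the role of the exponential function is played by the maps of Zorich~\cite{Zor}.
We write $x=(x',x_d)$ for points of $\R^d$ and $e_1,\dots,e_d$ for the standard basis. Let $\rho>0$,
\[
Q:=[-\rho,\rho]^{d-1},\quad U:=\{x\in\R^d\colon |x|=1,\ x_d\geq0\},\quad H:=\{x\in\R^d\colon x_d=0\},
\]
and let $h\colon Q\to U$ be a bi-Lipschitz homeomorphism. The associated \emph{Zorich map}
$F\colon\R^d\to\R^d$ is given by $F(x)=e^{x_d}h(x')$ on $Q\times\R$. It is continued by
reflecting in the faces of this beam in the domain and in $H$ in the range. For large $a$ the map
\[
f_a(x):=F(x)-ae_d
\]
has an attracting fixed point. Bergweiler~\cite{Ber} showed that the complement $J(f_a)$ of its basin
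has much in common with $J(E_\lambda)$. We denote by $\Jr(f_a)$ the set of points in $J(f_a)$ whose orbit
does not tend to $\infty$, and by $\Jb(f_a)$ the set of those whose orbit is bounded.
If $d=2$, $\rho=\pi/2$ and $h(x)=(\sin x,\cos x)$, then $f_a$ is conjugate to $E_\lambda$ with $\lambda=e^{-a}$.

Bergweiler and Ding~\cite[Theorem~1.1]{BD} proved that, for large $a$,
\begin{equation}\label{BD}
\begin{aligned}
d-1+\frac12\frac{\log\log a}{\log a}-\frac{\log\log\log a}{\log a}&<\dim\Jb(f_a)\\
&\leq\dim\Jr(f_a)\leq d-1+\frac{\log\log a}{\log a}.
\end{aligned}
\end{equation}
They asked for which $\eta\in[\frac12,1)$ the number $d-1+\eta\log\log a/\log a$ is a lower bound.
For exponential maps this has since been settled. According to the account in~\cite[Section~1]{BCW},
on which we rely here, the paper~\cite{Wang} gives a four-term asymptotic formula for
$\dim\Jr(E_\lambda)$ as $|\lambda|\to0$, which shows that the second term of the upper bound is the
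correct one, and it also treats cosine maps. Bergweiler, Cui and Wang~\cite{BCW} extended the upper bound to
a large class of entire functions. These results concern holomorphic maps only.

Our first theorem shows that every $\eta<1$ is admissible, for all Zorich maps in all dimensions.
It improves both bounds in~\eqref{BD}.
\begin{theorem}\label{thm1}
For every Zorich map, both $\dim\Jb(f_a)$ and $\dim\Jr(f_a)$ are of the form
\[
d-1+\frac{\log\log a-\log\log\log a+O(1)}{\log a}\quad\text{as }a\to\infty.
\]
\end{theorem}
In this generality the result is best possible, since the term $O(1)$ need not converge;
see Remark~\ref{example}. Our main result is that it does converge, to a limit which we identify,
if $h$ has some smoothness near the boundary.

We call $h$ \emph{regular} if there are $\alpha\in(0,1]$ and a relatively open set $Q_0\subset Q$,
containing $\cH^{d-2}$-almost every point of $\partial Q$, such that $h$ is continuously differentiable in
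$Q_0$ and $Dh$ is locally $\alpha$-H\"older there. Here $\cH^{k}$ is $k$-dimensional Hausdorff measure,
normalized to agree with surface measure, and $\cH^0$ is counting measure. For instance, the map
\[
h(x)=\left(\frac{x}{|x|}\sin\frac{\pi\|x\|_\infty}{2\rho},\ \cos\frac{\pi\|x\|_\infty}{2\rho}\right)
\]
is regular.

Let $\cR$ be the group of matrices $\operatorname{diag}(\pm1,\dots,\pm1,1)$ of determinant~$1$.
On $\Omega:=U\times\cR$ we consider the finite measure
\[
\nu:=(4\rho)^{1-d}\,\cH^{d-2}|_{U\cap H}\times(\text{counting measure}).
\]
For regular $h$, for $\theta\in U_0:=h(Q_0)$ and for $R\in\cR$ we put
\[
B(\theta):=DF(h^{-1}(\theta),0)\quad\text{and}\quad A(\theta,R):=\frac{RB(\theta)}{|\det B(\theta)|},
\]
the derivative being taken within $Q\times\R$. For $\omega=(\omega_1,\dots,\omega_m)$ and $k\leq m$ we write
$A_k(\omega):=A(\omega_k)\cdots A(\omega_1)$. The numbers $Z_m:=\int\|A_m\|\,d\nu^m$ are submultiplicative, so
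\begin{equation}\label{kappa}
\kappa:=\lim_{m\to\infty}Z_m^{1/m}=\inf_{m}Z_m^{1/m}
\end{equation}
exists. Since $A$ and $A^{-1}$ are bounded, we have $0<\kappa<\infty$.
\begin{theorem}\label{thm2}
If $h$ is regular, then both $\dim\Jb(f_a)$ and $\dim\Jr(f_a)$ are of the form
\[
d-1+\frac{\log\log a-\log\log\log a+\log\kappa+o(1)}{\log a}\quad\text{as }a\to\infty.
\]
For $d=2$ we have
\begin{equation}\label{kappa2}
\kappa=\frac1{4\rho}\left(\frac2{|h'(\rho)|}+\frac2{|h'(-\rho)|}\right)^{1/2}.
\end{equation}
\end{theorem}
For exponential maps we find $\kappa=1/\pi$. In this case one can go far beyond four terms.
\begin{theorem}\label{thm3}
For small $\lambda\in\C\setminus\{0\}$ put $a:=\log(1/|\lambda|)$, and let $\tau\in(1,2)$ be the solution of
\begin{equation}\label{tau}
\frac{\Gamma\!\left(\frac{\tau-1}2\right)}{2\sqrt\pi\,\Gamma\!\left(\frac\tau2\right)}=a^{\tau-1}.
\end{equation}
Then both $\dim\Jb(E_\lambda)$ and $\dim\Jr(E_\lambda)$ are of the form
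\[
\tau-\frac{\tau-1}{a}+O\!\left(\frac{(\log a)^3}{a^2}\right)\quad\text{as }\lambda\to0.
\]
\end{theorem}
In particular, the elementary equation~\eqref{tau} determines the dimension up to $O((\log a)^{-N})$ for every~$N$.

Most of the work goes into the lower bound in Theorem~\ref{thm2}. The dilatation of $f_a^n$ may grow
exponentially with $n$, and this affects precisely the fourth term. Upper bounds for non-conformal systems
are provided by the singular value function of Falconer~\cite{Fal88}; see also Zhang~\cite{Zha}.
We follow this method, but such bounds are not sharp in general; see~\cite{LPTX} for a discussion and for recent
work in the plane. To obtain a matching lower bound we project onto a hyperplane, an idea familiar from
self-affine sets~\cite{Fal92,FK}. We control the overlaps of the projections by showing that the forward images of a line
can be kept transversal to $H$ most of the time.

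\section{Preliminaries}\label{prelims}
Throughout, $a$ is assumed to be large. The restriction of $F$ to $Q\times\R$ has the inverse
$G(y)=(h^{-1}(y/|y|),\log|y|)$. As $h$ is bi-Lipschitz, there exists $L\geq1$ such that
\begin{equation}\label{lipFG}
|F(x)-F(z)|\leq Le^{\max\{x_d,z_d\}}|x-z|,\qquad
|G(y)-G(\tilde y)|\leq\frac{L|y-\tilde y|}{\dist(0,[y,\tilde y])}
\end{equation}
for $x,z\in Q\times\R$ and $y_d,\tilde y_d>0$. For regular $h$ this gives $\|B^{\pm1}\|\leq L$ and
$\|A^{\pm1}\|\leq L^{d+1}$.

As was done for the exponential function in~\cite{UZ}, we fold the dynamics into a single beam.
Let $T:=Q\times[0,\infty)$ and let $S$ be the set of $r\in\Z^{d-1}$ with even coordinate sum. For $r\in S$ we put
\[
R_r:=\operatorname{diag}((-1)^{r_1},\dots,(-1)^{r_{d-1}},1)\in\cR,\qquad\sigma_r(x):=R_rx+(2\rho r,0).
\]
Then $F\circ\sigma_r=F$. For $x\in T$ we define
\[
y_r(x):=\sigma_r(x)+ae_d,\qquad\theta_r(x):=\frac{y_r(x)}{|y_r(x)|},\qquad\Lambda_r(x):=G(y_r(x)),
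\]
and $\omega_r(x):=(\theta_r(x),R_r)\in\Omega$. We have $|y_r(x)|\geq a+x_d$, $\Lambda_r(T)\subset T$ and
$f_a\circ\Lambda_r=\sigma_r$. If $X\subset T$ is convex with $\diam X\leq a/2$, then~\eqref{lipFG} yields
\begin{equation}\label{lip}
\frac{|x-z|}{2L|y_r(\xi)|}\leq|\Lambda_r(x)-\Lambda_r(z)|\leq\frac{2L|x-z|}{|y_r(\xi)|}
\quad\text{for }x,z,\xi\in X.
\end{equation}
In particular, $\Lambda_r$ is a contraction of $T$ with Lipschitz constant at most $2L/a$.
If $h$ is regular and $\theta_r(x)\in U_0$, then
\begin{equation}\label{deriv}
D\Lambda_r(x)^{-1}=|y_r(x)|\,R_rB(\theta_r(x)).
\end{equation}
For a word $w=r_1\dots r_m$ we put $|w|:=m$ and $\Lambda_w:=\Lambda_{r_1}\circ\dots\circ\Lambda_{r_m}$.

The map $f_a$ contracts the half-space $\{x_d\leq1-a\}$ into itself, and it sends every point outside
$\bigcup_{r\in S}\sigma_r(T)$ to this half-space. So for $x\in J(f_a)$ there are $r_n\in S$ and $z^{(n)}\in T$ with
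\begin{equation}\label{coding}
f_a^n(x)=\sigma_{r_n}(z^{(n)})\quad\text{and}\quad z^{(n)}=\Lambda_{r_{n+1}}(z^{(n+1)})\quad\text{for }n\geq0.
\end{equation}
Conversely, for a finite non-empty set $\cD\subset S$ let $X_\cD\subset T$ be the non-empty compact set with
$X_\cD=\bigcup_{r\in\cD}\Lambda_r(X_\cD)$. This union is disjoint, because $G$ is injective and $X_\cD$ lies in
the interior of $Q\times\R$. All forward images of $X_\cD$ lie in $\bigcup_{r\in\cD}\sigma_r(X_\cD)$, and hence
\begin{equation}\label{XD}
X_\cD\subset\Jb(f_a).
\end{equation}

Until the end of Section~\ref{lower} we use, for a constant $c>0$, the notation
\begin{equation}\label{eps}
\eps:=\frac{\log\log a-\log\log\log a+\log c}{\log a},\qquad t:=d-1+\eps.
\end{equation}
As $a\to\infty$ we have $\eps\to0$, $a^\eps\to\infty$ and $\eps a^\eps\to c$. We introduce the weights
\[
p_r(x):=\eps\,(a+x_d)^\eps\,|y_r(x)|^{-t}.
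\]
Given $w=r_1\dots r_m$ and $x\in T$, let $x^{(m)}:=x$ and $x^{(k-1)}:=\Lambda_{r_k}(x^{(k)})$, and put
\[
p_w(x):=\prod_{k=1}^mp_{r_k}(x^{(k)}),\quad N_w(x):=\prod_{k=1}^m|y_{r_k}(x^{(k)})|,\quad
\omega_w(x):=\big(\omega_{r_k}(x^{(k)})\big)_{k=1}^m .
\]
Then
\begin{equation}\label{Np}
N_w(x)^{-t}\leq(\eps a^\eps)^{-m}p_w(x).
\end{equation}
\begin{lemma}\label{weights}
There exists $C$, depending only on $d$ and $\rho$, such that for $x\in T$, $b:=a+x_d$ and $Y\geq1$ we have
\begin{equation}\label{dyadic}
\sum_{Yb\leq|y_r(x)|\leq2Yb}p_r(x)\leq C\eps Y^{-\eps}
\quad\text{and}\quad
\sum_{|y_r(x)|\geq Yb}p_r(x)\leq CY^{-\eps}.
\end{equation}
Moreover, if $m\in\N$ and $g\colon\Omega^m\to\R$ is continuous, then, uniformly for $x\in T$,
\begin{equation}\label{equi}
\lim_{a\to\infty}\sum_{w\in S^m}p_w(x)g(\omega_w(x))=\int g\,d\nu^m .
\end{equation}
\end{lemma}
\begin{proof}
The first sum in~\eqref{dyadic} has $O((Yb)^{d-1})$ terms, each at most $\eps b^\eps(Yb)^{-t}$. This proves
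the first estimate. The second one follows by summing a geometric series.

Next let $m=1$ and fix $R\in\cR$. The $r\in S$ with $R_r=R$ form a coset of $2\Z^{d-1}$. For these $r$ we have
$y_r(x)=b\,(q,1)$, where $q$ runs through a translate of $(4\rho/b)\Z^{d-1}$, and
\[
p_r(x)=(4\rho)^{1-d}\left(\frac{4\rho}b\right)^{d-1}\frac{\eps}{(1+|q|^2)^{t/2}}.
\]
On a cube of side $4\rho/b$ the last fraction varies by a factor $1+O(1/a)$ and the direction of $(q,1)$
varies by $O(1/a)$. The measure $\eps(1+|q|^2)^{-t/2}dq$ on $\R^{d-1}$ is invariant under orthogonal maps.
As $\eps\to0$, its total mass tends to $\cH^{d-2}(U\cap H)$, while the mass of any bounded set tends to~$0$.
Hence the contribution of $R$ to the sum in~\eqref{equi} is
\[
(4\rho)^{1-d}\int_{\R^{d-1}}g\!\left(\frac{(q,1)}{|(q,1)|},R\right)\frac{\eps\,dq}{(1+|q|^2)^{t/2}}+o(1)
=\int_{U\times\{R\}}g\,d\nu+o(1),
\]
uniformly in $x$. This settles the case $m=1$. For $g(\omega)=g_1(\omega_1)\cdots g_m(\omega_m)$ we obtain~\eqref{equi}
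by summing successively over $r_1,r_2,\dots,r_m$ and using the uniformity in~$x$.
The general case follows from the Stone--Weierstrass theorem.
\end{proof}

\section{Proof of the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}}\label{upper}
Let $\cH^t_1(X)$ be the infimum of $\sum_j(\diam X_j)^t$ over all countable covers of $X$ by sets $X_j$ of diameter at
most~$1$. This is an outer measure, and its null sets have dimension at most~$t$.
\begin{lemma}\label{cover}
Let $t>0$, $m\in\N$ and $q<1$. Suppose that
\[
\sum_{w\in S^m}\cH_1^t(\Lambda_w(X))\leq q(\diam X)^t
\]
for all convex $X\subset T$ with $\diam X\leq1$. Then $\dim\Jr(f_a)\leq t$.
\end{lemma}
\begin{proof}
For $Y\subset T$ put $\Phi(Y):=\bigcup_{w\in S^m}\Lambda_w(Y)$. To compute $\cH^t_1(Y)$ it suffices to use
covers by convex subsets of $T$. Thus $\cH_1^t(\Phi(Y))\leq q\cH_1^t(Y)$. It follows that
\[
Y_N:=\bigcap_{n\geq1}\bigcup_{k\geq n}\Phi^k(Q\times[0,N])
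\]
is a null set for each $N\in\N$. If $x\in\Jr(f_a)$, then $(f_a^n(x))_n$ has a bounded subsequence. By the continuity
of $f_a,\dots,f_a^{m-1}$, so does $(f_a^{mk}(x))_k$. Now~\eqref{coding} shows that $x\in\sigma_r(Y_N)$ for some $r\in S$
and $N\in\N$.
\end{proof}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
Let $X$ be as in Lemma~\ref{cover}. By~\eqref{lip}, \eqref{Np} and~\eqref{equi} we have, uniformly in $X$,
\[
\sum_{r\in S}(\diam\Lambda_r(X))^t\leq(2L)^t\,\frac{\nu(\Omega)+o(1)}{c}\,(\diam X)^t.
\]
So the lemma applies with $m=1$ if $c>(2L)^d\nu(\Omega)$ and $a$ is large.
\end{proof}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}]
Let $c>\kappa$. We have to show that $\dim\Jr(f_a)\leq t$ for large~$a$.
There is a constant $C_0$, depending only on $d$, such that an ellipsoid with semi-axes $l_1\geq\dots\geq l_d$ can be covered by at most
$C_0l_1\cdots l_{d-1}/l_d^{d-1}$ sets of diameter~$l_d$. By~\eqref{kappa} we can fix $m$ with $2^{d+1}C_0Z_m\leq c^m/4$.
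Since $U_0\times\cR$ is open and of full measure, there is a continuous function $\chi\colon\Omega^m\to[0,1]$, with compact support in
$(U_0\times\cR)^m$, such that $(2L)^{md}\int(1-\chi)\,d\nu^m\leq c^m/4$. Then
\[
g:=2^{d+1}C_0\,\chi\,\|A_m\|+(2L)^{md}(1-\chi)
\]
is continuous on $\Omega^m$ and $\int g\,d\nu^m\leq c^m/2$.

Let $X\subset T$ be convex with $\delta:=\diam X\in(0,1]$. Let $x\in X$ and $w\in S^m$. By~\eqref{lip},
\begin{equation}\label{u1}
\cH_1^t(\Lambda_w(X))\leq(2L)^{md}N_w(x)^{-t}\delta^t.
\end{equation}
Suppose that $\chi(\omega_w(x))>0$. Then the points $\theta_{r_k}(x^{(k)})$ lie in a fixed compact subset of $U_0$.
For $z\in X$ we have $|z^{(k)}-x^{(k)}|\leq1$. Hence~\eqref{deriv} and the continuity of $B$ give
$D\Lambda_w(x)^{-1}D\Lambda_w(z)=\Id+o(1)$ as $a\to\infty$, uniformly in $w$, $x$ and $z$.
So $\Lambda_w(X)$ lies in a translate of the image of a ball of radius $2\delta$ under $D\Lambda_w(x)$.
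The semi-axes of this ellipsoid satisfy $l_d\leq2\delta L^m/N_w(x)\leq1$ and
\[
\begin{aligned}
l_1\cdots l_{d-1}&=(2\delta)^{d-1}|\det D\Lambda_w(x)|\,\|D\Lambda_w(x)^{-1}\|\\
&=(2\delta)^{d-1}N_w(x)^{1-d}\|A_m(\omega_w(x))\|.
\end{aligned}
\]
As $L^{m\eps}\leq2$ for large $a$, we obtain
\begin{equation}\label{u2}
\cH_1^t(\Lambda_w(X))\leq C_0l_1\cdots l_{d-1}l_d^\eps\leq2^{d+1}C_0\|A_m(\omega_w(x))\|N_w(x)^{-t}\delta^t.
\end{equation}
A convex combination of~\eqref{u1} and~\eqref{u2} shows that
$\cH_1^t(\Lambda_w(X))\leq g(\omega_w(x))N_w(x)^{-t}\delta^t$ for every $w\in S^m$.
By~\eqref{Np} and~\eqref{equi} the sum over $w$ is at most $(\frac12+o(1))\delta^t$, uniformly in $X$.
Lemma~\ref{cover} completes the proof.
\end{proof}

\section{Proof of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}}\label{lower}
As in~\cite{BD}, we use the following consequence of~\cite[Proposition~9.7]{Fal90}.
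\begin{lemma}\label{ifs}
Let $S_1,\dots,S_n$ be contractions of a non-empty compact set $X\subset\R^d$ such that $X$ is the disjoint union of the
$S_j(X)$. If $|S_j(x)-S_j(z)|\geq b_j|x-z|$ on $X$, where $b_j>0$ and $\sum_jb_j^t>1$, then $\dim X\geq t$.
\end{lemma}
We write $s_r:=|y_r(0)|$, $\theta_r:=\theta_r(0)$, $\omega_r:=\omega_r(0)$ and $p_r:=p_r(0)=\eps a^\eps s_r^{-t}$.
For $w=r_1\dots r_n$ let $s_w:=s_{r_1}\cdots s_{r_n}$. Put $T_a:=Q\times[0,3\log a]$.
If $s_r\leq a^2$ for all $r\in\cD$, then $\Lambda_r(T_a)\subset T_a$ for these $r$. Thus $X_\cD\subset T_a$ and, by~\eqref{lip},
\begin{equation}\label{lipw}
\frac{|x-z|}{(2L)^{|w|}s_w}\leq|\Lambda_w(x)-\Lambda_w(z)|\leq\frac{(2L)^{|w|}|x-z|}{s_w}
\end{equation}
for $x,z\in T_a$ and all words $w$ over $\cD$.
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Let $\cD:=\{r\in S\colon s_r\leq a^2\}$. Since $a^{-\eps}\to0$, Lemma~\ref{weights} gives
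\[
\sum_{r\in\cD}(2Ls_r)^{-t}=(2L)^{-t}\,\frac{\nu(\Omega)+o(1)}c.
\]
This exceeds $1$ if $c<(2L)^{-d}\nu(\Omega)$ and $a$ is large. Then $\dim\Jb(f_a)\geq t$ by~\eqref{XD}, \eqref{lipw} and Lemma~\ref{ifs}.
\end{proof}
\begin{remark}\label{example}
The term $O(1)$ in Theorem~\ref{thm1} may oscillate. Let $d=2$ and let $a_n\to\infty$ so fast that the intervals
$I_n:=(1/(2a_n),2/\log a_n)\subset(0,1)$ are disjoint. Put $k_n:=1$ for even $n$ and $k_n:=4$ for odd $n$.
Take $h=(\sin\psi,\cos\psi)$, where $\psi\colon[-\rho,\rho]\to[-\pi/2,\pi/2]$ is the odd bi-Lipschitz map with
$\psi'=k_n$ where $\cos\psi\in I_n$ and $\psi'=1$ almost everywhere else. (This determines $\rho$.)

Let $a=a_n$ and $\xi\in T$. By~\eqref{dyadic}, the $r$ for which the second coordinate of $\theta_r(\xi)$ is outside
$[1/a,1/\log a]$ have total weight $O(\eps\log\log a+a^{-\eps})=o(1)$. For all other $r$ we have
\[
D\Lambda_r(x)^{-1}=|y_r(\xi)|\left(\pm\begin{pmatrix}0&1\\-k_n&0\end{pmatrix}+o(1)\right)\quad\text{if }|x-\xi|=O(\log a).
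\]
The matrix shown is a similarity of ratio $\sqrt{k_n}$ for the norm $(k_nv_1^2+v_2^2)^{1/2}$.
In this norm, for these $r$ and for $\diam X=O(\log a)$, the constants $1/(2L)$ and $2L$ in~\eqref{lip} may therefore both be
replaced by $k_n^{-1/2}+o(1)$. Lemmas~\ref{cover} and~\ref{ifs} hold for this norm as well.
So the two halves of the proof of Theorem~\ref{thm1} show that for $a=a_n$ the term $O(1)$ equals
$\log(\nu(\Omega)/\sqrt{k_n})+o(1)$.
\end{remark}

For the rest of this section $h$ is regular. We fix $0<c<\kappa$ and $0<\eta<\alpha/4$, and we put $\beta:=\alpha/2$.
We begin with two lemmas on the matrices~$A$.
\begin{lemma}\label{irred}
Let $d\geq3$. No subspace other than $\{0\}$ and $\R^d$ has a finite orbit under the group generated by $\cR$ and
the matrices $B(\theta)$ with $\theta\in U_0\cap H$.
\end{lemma}
\begin{proof}
From $F(x)=e^{x_d}h(x')$ and $|F(x)|=e^{x_d}$ we get
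\begin{equation}\label{Bfacts}
B(\theta)e_d=\theta\quad\text{and}\quad\langle B(\theta)v,\theta\rangle=v_d\quad\text{for }v\in\R^d.
\end{equation}
Since $F$ maps the faces of $Q\times\R$ into $H$, for each $j<d$ there is $\theta\in U_0\cap H$ with $B(\theta)(e_j^\perp)=H$.

Let $W\neq\{0\}$ be an invariant subspace. By the last observation, $W$ contains a vector $v$ with $v_d\neq0$.
As $d\geq3$, the average of $Rv$ over $R\in\cR$ is $v_de_d$. So $e_d\in W$, and $U_0\cap H\subset W$ by~\eqref{Bfacts}.
Thus $W=\R^d$.

Suppose now that the lemma is false. Among the non-zero subspaces with finite orbit let $W$ have minimal dimension.
The images of $W$ span $\R^d$ by what we just proved. Sums and intersections of subspaces with finite orbit have finite orbit.
So, by minimality, an image of $W$ is either contained in a given sum of such images or meets it trivially.
Hence $\R^d=W_1\oplus\dots\oplus W_k$, where $k\geq2$ and the $W_i$ are images of $W$.
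Let $P_1,\dots,P_k$ be the corresponding projections.

The continuous map $\theta\mapsto B(\theta)^{-1}P_iB(\theta)$ takes only finitely many values on $U_0\cap H$.
It thus has a constant value $P_i'$ on a non-empty open subset of the sphere $U\cap H$. There~\eqref{Bfacts} gives
\[
\langle P_i\theta,\theta\rangle=\langle B(\theta)P_i'e_d,\theta\rangle=\langle P_i'e_d,e_d\rangle=:\lambda_i .
\]
Hence $\langle P_ix,x\rangle=\lambda_i|x|^2$ on an open subset of $H$, and so on all of $H$. The kernel of $P_i$ has dimension
$d-d/k>1$ and thus meets $H$ non-trivially. Therefore $\lambda_i=0$ for all $i$. This contradicts $P_1+\dots+P_k=\Id$.
\end{proof}
For a unit vector $v$, let $\Omega_m(v)$ be the set of all $\omega\in(U_0\times\cR)^m$ such that $A_k(\omega)v\in H$ for
at most $\eta m$ indices $k\in\{1,\dots,m\}$.
\begin{lemma}\label{random}
Let $d\geq3$. There exists $m\in\N$ such that
\[
\int_{\Omega_m(v)}|A_mv|\,d\nu^m\geq3c^m\quad\text{for all unit vectors }v.
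\]
\end{lemma}
\begin{proof}
Put $\mathbb P:=\nu/\nu(\Omega)$. We use a lemma of Furstenberg~\cite[Part~A, Proposition~III.2.3]{BL}:
if no non-trivial proper subspace has a finite orbit under the group generated by the support of a probability measure on
$GL_d(\R)$, then every stationary probability measure on projective space vanishes on all hyperplanes.
By Lemma~\ref{irred} this applies to the law of $A$ under $\mathbb P$.

We claim that there exists $n\in\N$ such that
\begin{equation}\label{spread}
\frac1n\sum_{i=1}^n\mathbb P^i\left\{|\langle A_iv,\xi\rangle|\leq\frac{|A_iv|}n\right\}\leq\frac\eta8
\quad\text{for all unit vectors }v,\xi.
\end{equation}
Otherwise there are counterexamples $v_n,\xi_n$ for all $n$. Let $\mu_n$ be the average of the laws of the lines
$\R A_iv_n$, $1\leq i\leq n$. Along a subsequence, $\xi_n$ converges to some $\xi$ and $\mu_n$ converges weakly to a stationary measure~$\mu$.
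For each $\gamma>0$ the closed set $\{\R z\colon|\langle z,\xi\rangle|\leq\gamma|z|\}$ then has $\mu$-measure at least $\eta/8$.
Letting $\gamma\to0$ we obtain a contradiction to Furstenberg's lemma.

Let $m\geq2n/\eta$ and fix $\omega'\in(U_0\times\cR)^m$ for the moment. There is a unit vector $\xi$ with
$|A_m(\omega')z|\geq\|A_m(\omega')\|\,|\langle z,\xi\rangle|$ for all $z$. Choose $i$ uniformly in $\{1,\dots,n\}$, then choose
$\omega\in\Omega^i$ according to $\mathbb P^i$, and put $z:=A_i(\omega)v$. By~\eqref{spread}, the event
$|\langle z,\xi\rangle|\leq|z|/n$ and each of the events $A_k(\omega')z\in H$, $1\leq k\leq m$, have probability at most $\eta/8$.
By Markov's inequality, the probability that more than $\eta m/2$ of the latter events occur is at most $1/4$.
So with probability at least $1/2$ the sequence
\[
\omega'':=(\omega_1,\dots,\omega_i,\omega_1',\dots,\omega_{m-i}')
\]
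belongs to $\Omega_m(v)$ and satisfies
\[
|A_m(\omega'')v|=|A_{m-i}(\omega')z|\geq L^{-(d+1)n}|A_m(\omega')z|\geq\frac{\|A_m(\omega')\|}{nL^{2(d+1)n}}.
\]
If $\omega'$ is now chosen independently according to $\mathbb P^m$, then $\omega''$ has law $\mathbb P^m$.
Taking expectations and multiplying by $\nu(\Omega)^m$, we see that the integral in the lemma is at least $Z_m/(2nL^{2(d+1)n})$.
Since $Z_m\geq\kappa^m$ and $\kappa>c$, every sufficiently large $m$ will do.
\end{proof}

We return to the dynamics. For a compact set $K\subset U_0$, to be chosen in Lemma~\ref{key}, let
\[
\cD:=\{r\in S\colon s_r\leq a^{1+\eta/2},\ \theta_r\in K\}.
\]
From now on all words are over $\cD$. The terms $O(\cdot)$ and $o(\cdot)$ refer to $a\to\infty$. They may depend on
$h$, $c$, $\eta$, $K$ and the integer $m$ of Lemma~\ref{key}, but they are uniform in all words and points.
For $x\in T_a$ put $M_w(x):=D\Lambda_w(x)^{-1}$. The next lemma is a distortion estimate of the kind known for
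bunched repellers~\cite{Fal94}.
\begin{lemma}\label{distortion}
For all words $w$ and all $x,z\in T_a$ we have
\[
M_w(x)M_w(z)^{-1}=\Id+O(a^{-\beta}).
\]
\end{lemma}
\begin{proof}
The points $\theta_r(x)$ with $r\in\cD$ and $x\in T_a$ lie in a fixed compact neighbourhood of $K$ in $U_0$, on which $B$ is
$\alpha$-H\"older. Put $E_w(x,z):=M_w(x)M_w(z)^{-1}-\Id$. By~\eqref{deriv} there exists $C$, independent of $a$, such that
\[
\|E_r(x,z)\|\leq C(|x-z|/a)^\alpha\quad\text{and}\quad\|M_r(x)\|\,\|M_r(z)^{-1}\|\leq2L^2 .
\]
The chain rule gives $M_{wr}(x)=M_r(x)M_w(\Lambda_r(x))$ and thus
\[
E_{wr}(x,z)=E_r(x,z)+M_r(x)\,E_w(\Lambda_r(x),\Lambda_r(z))\,M_r(z)^{-1}.
\]
Once $4L^2(2L/a)^\alpha\leq1$, induction on $|w|$ yields $\|E_w(x,z)\|\leq2C(|x-z|/a)^\alpha$.
It remains to note that $\diam T_a=O(\log a)$.
\end{proof}
We put
\[
v_w:=\frac{M_w(0)e_1}{|M_w(0)e_1|}\quad\text{and}\quad\Delta_w:=\frac{|M_w(0)e_1|}{|\det M_w(0)|}.
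\]
By Lemma~\ref{distortion} we have $M_{wr}(0)=s_rR_rB(\theta_r)(\Id+O(a^{-\beta}))M_w(0)$, so that
\begin{equation}\label{recur}
v_{wr}=\frac{A(\omega_r)v_w}{|A(\omega_r)v_w|}+O(a^{-\beta}),\qquad
\frac{\Delta_{wr}}{\Delta_w}=\frac{|A(\omega_r)v_w|}{s_r^{d-1}}\big(1+O(a^{-\beta})\big).
\end{equation}
We call $w$ \emph{steep} if $|\langle v_w,e_d\rangle|\geq a^{-\eta}$. Let $\proj$ be the orthogonal projection onto $e_1^\perp$.
\begin{lemma}\label{lines}
For large $a$ and every word $w$ we have
\begin{equation}\label{area}
\cH^{d-1}(\proj\Lambda_w(T_a))\geq\frac{\vol T_a}{4\diam T_a}\,\Delta_w .
\end{equation}
Moreover, if $\ell$ is a line parallel to $e_1$, then there are at most $a^{C_1\eta}$ letters $r\in\cD$ such that $wr$ is steep
and $\Lambda_{wr}(T_a)$ meets $\ell$. Here $C_1:=2d/\alpha+d$.
\end{lemma}
\begin{proof}
Let $x,z\in T_a$ with $\Lambda_w(x)-\Lambda_w(z)=\lambda e_1$, $\lambda\in\R$. Integrating $D\Lambda_w$ along $[z,x]$ and using
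Lemma~\ref{distortion}, we find that $\lambda M_w(0)e_1=(\Id+O(a^{-\beta}))(x-z)$. Hence
\begin{equation}\label{chord}
|\lambda|\leq\frac{2\diam T_a}{|M_w(0)e_1|}\quad\text{and}\quad x-z=\pm|x-z|\big(v_w+O(a^{-\beta})\big).
\end{equation}
Lemma~\ref{distortion} also gives $\vol\Lambda_w(T_a)\geq\frac12\vol T_a/|\det M_w(0)|$. So~\eqref{area} follows from
the first part of~\eqref{chord} and Fubini's theorem.

For each letter $r$ to be counted we choose $\xi_r\in T_a$ with $\Lambda_w(\Lambda_r(\xi_r))\in\ell$. We cover $T_a$ by
$O(a^{2d\eta/\alpha}\log a)$ sets of diameter at most $a^{-2\eta/\alpha}$. Suppose that $x:=\Lambda_r(\xi_r)$ and
$z:=\Lambda_{\tilde r}(\xi_{\tilde r})$ lie in the same set. We have $h(x')=\theta_r(\xi_r)=\theta_r+O(a^{-1}\log a)$ and $2\eta<\beta$.
The H\"older continuity of $B$ therefore shows that $DF=e^{x_d}(B(\theta_r)+O(a^{-2\eta}))$ on $[z,x]$. With~\eqref{chord} we obtain
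\[
F(x)-F(z)=\pm e^{x_d}|x-z|\big(B(\theta_r)v_w+O(a^{-2\eta})\big).
\]
Now $wr$ is steep and $R_r$ does not change the last coordinate. So by~\eqref{recur} the last coordinate of $F(x)-F(z)$ has modulus
at least $\frac12a^{-\eta}|F(x)-F(z)|$. On the other hand, $F(x)-F(z)=\sigma_r(\xi_r)-\sigma_{\tilde r}(\xi_{\tilde r})$, so this modulus
is at most $3\log a$. We conclude that $|r-\tilde r|=O(a^\eta\log a)$. The number of letters is thus
$O(a^{(2d/\alpha+d-1)\eta}(\log a)^d)$, which is less than $a^{C_1\eta}$ for large~$a$.
\end{proof}
Given $m\in\N$ and a word $w$, let $\cA(w)$ be the set of all $u=r_1\dots r_m\in\cD^m$ such that at most $\eta m$ of the words
$wr_1\dots r_k$, $1\leq k\leq m$, fail to be steep.
\begin{lemma}\label{key}
One can choose $m$ and $K$, independently of $a$, such that
\[
\sum_{u\in\cA(w)}s_u^{-\eps}\Delta_{wu}\geq\Delta_w
\]
for large $a$ and all words $w$.
\end{lemma}
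\begin{proof}
For $u=r_1\dots r_m$ put $\bar p_u:=p_{r_1}\cdots p_{r_m}$ and $\bar\omega_u:=(\omega_{r_1},\dots,\omega_{r_m})$. By~\eqref{recur},
\[
s_u^{-\eps}\Delta_{wu}/\Delta_w=(1+o(1))\,c^{-m}\,\bar p_u\,|A_m(\bar\omega_u)v_w|\quad\text{for }u\in\cD^m.
\]
So it suffices to show that, uniformly in $w$,
\begin{equation}\label{goal}
\sum_{u\in\cA(w)}\bar p_u\,|A_m(\bar\omega_u)v_w|\geq2c^m-o(1).
\end{equation}
Let $\nu_a$ be the sum of the point masses of weight $p_r$ at $\omega_r$, taken over all $r\in S$ with $s_r\leq a^{1+\eta/2}$.
As $a^{-\eps\eta/2}\to0$, Lemma~\ref{weights} shows that $\nu_a\to\nu$ weakly. Consequently, if $\psi(v,\omega)$ is a
bounded lower semicontinuous function of a unit vector $v$ and of $\omega\in\Omega^m$, then
\begin{equation}\label{port}
\liminf_{a\to\infty}\,\inf_v\int\psi(v,\cdot)\,d\nu_a^m\geq\inf_v\int\psi(v,\cdot)\,d\nu^m .
\end{equation}
Indeed, if $a_n\to\infty$ and $v_n\to v$, then $\delta_{v_n}\times\nu_{a_n}^m\to\delta_v\times\nu^m$ weakly.

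Suppose first that $d\geq3$, and take $m$ from Lemma~\ref{random}. Let $V_1\subset V_2\subset\cdots$ be relatively open sets which
exhaust $U_0$ and have compact closure in $U_0$. We put $\psi_j(v,\omega):=|A_m(\omega)v|$ if $\omega\in(V_j\times\cR)^m$ and
\[
|\langle A_k(\omega)v,e_d\rangle|>|A_k(\omega)v|/j
\]
for all but at most $\eta m$ indices $k\leq m$. Otherwise we put $\psi_j(v,\omega):=0$. These functions are lower semicontinuous
and increase with $j$. The sets $\{v\colon\int\psi_j(v,\cdot)\,d\nu^m>2c^m\}$ are open by Fatou's lemma. They cover the unit
sphere by Lemma~\ref{random} and monotone convergence. Hence one of them is the whole sphere. We fix the corresponding $j$
and put $K:=\overline{V_j}$. If $u\in\cD^m$ and $\psi_j(v_w,\bar\omega_u)>0$, then $u\in\cA(w)$ by~\eqref{recur}, provided $a$ is large.
Thus~\eqref{goal} follows from~\eqref{port} with $\psi=\psi_j$.

Now let $d=2$. Then $\cR=\{\Id\}$, and $\nu$ has mass $1/(4\rho)$ at each of the two points $h(\pm\rho)\in H$.
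The vectors $h'(\pm\rho)$ are orthogonal to $h(\pm\rho)$. So at these two points we have
\[
|(Av)_1|=|v_2|/|h'(\pm\rho)|\quad\text{and}\quad|(Av)_2|=|v_1|.
\]
If $\kappa_0$ denotes the right side of~\eqref{kappa2}, it follows that $\int\|A_mv\|_1\,d\nu^m=\kappa_0^m\|v\|_1$ for even $m$.
This proves~\eqref{kappa2}. It also allows us to fix $m$ such that $\int|A_mv|\,d\nu^m\geq2c^m$ for all unit vectors~$v$.

Write $h=(h_1,h_2)$. Let $V$ be a relatively open neighbourhood of $\{h(\rho),h(-\rho)\}$ in $U$ such that $K:=\overline V\subset U_0$ and
such that $|h_2'|\geq1/(2L)$ and $h_2\leq1/(8L)$ on $h^{-1}(K)$. We apply~\eqref{port} to the product of $|A_m(\omega)v|$ and the
indicator function of $(V\times\cR)^m$. This gives~\eqref{goal} with $\cD^m$ in place of $\cA(w)$.

It remains to show that the words in $\cD^m\setminus\cA(w)$ have total weight $o(1)$. Let $\tilde w$ be any word, put $v:=v_{\tilde w}$,
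and suppose that $\tilde wr$ is not steep. By~\eqref{recur},
\[
v_1\,h_2'(h^{-1}(\theta_r))+v_2\,\frac a{s_r}=\langle B(\theta_r)v,e_2\rangle=O(a^{-\eta}).
\]
By the choice of $K$ this is impossible for $|v_1|\geq1/2$, so $|v_2|\geq1/2$. Since $a/s_r\geq a^{-\eta/2}$, we deduce that
$|v_1|s_r/a$ lies between two positive constants. Thus $s_r$ is confined to a bounded number of dyadic intervals, and
by~\eqref{dyadic} the sum of $p_r$ over these $r$ is $O(\eps)$. As $\sum_rp_r=O(1)$ and $m$ is fixed, the sum of $\bar p_u$ over
$\cD^m\setminus\cA(w)$ is also $O(\eps)$.
\end{proof}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}]
Take $m$ and $K$ from Lemma~\ref{key} and fix a large $a$. In this proof $C$ denotes positive constants which may depend on $a$,
but not on the point $x$ and the radius $\delta$ considered below.

Let $\cT_0$ consist of the empty word, and put $\cT_{k+1}:=\{wu\colon w\in\cT_k,\ u\in\cA(w)\}$ and $\cT:=\bigcup_k\cT_k$.
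We give mass $1$ to the empty word and distribute the mass of $w\in\cT$ among the words $wu$, $u\in\cA(w)$, in proportion to
$s_u^{-\eps}\Delta_{wu}$. This defines a probability measure $\mu$ on
\[
X^*:=\bigcap_{k\geq0}\bigcup_{w\in\cT_k}\Lambda_w(X_\cD)\subset\Jb(f_a).
\]
By Lemma~\ref{key} and induction,
\begin{equation}\label{mass}
\mu(\Lambda_w(X_\cD))\leq s_w^{-\eps}\Delta_w\quad\text{for }w\in\cT.
\end{equation}

Let $\ell$ be a line parallel to $e_1$ and let $w\in\cT$. We count the $u\in\cA(w)$ for which $\Lambda_{wu}(T_a)$ meets $\ell$.
There are at most $2^m$ possibilities for the set of non-steep positions. At a steep position there are at most $a^{C_1\eta}$ choices
for the next letter, by Lemma~\ref{lines}. At any other position there are at most $\#\cD\leq a^{2d}$ choices.
So with $C_2:=C_1+2d+1$ the number of these $u$ is at most
\begin{equation}\label{branch}
2^ma^{C_1\eta m}a^{2d\eta m}\leq a^{C_2\eta m}.
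\end{equation}

Let $\gamma\in(0,1)$ be a lower bound for the distances between the sets $\Lambda_r(X_\cD)$, $r\in\cD$. Let $x\in X^*$ and
$0<\delta<\gamma$, and let $\mathbb B$ be the ball of radius $\delta$ about $x$. For each $k$ let $w_k\in\cT_k$ be the word with
$x\in\Lambda_{w_k}(X_\cD)$. We fix the largest $k$ for which $\delta<\gamma(2L)^{-mk}/s_{w_k}$. Applying~\eqref{lipw} to the
prefixes of $w_k$, we see that $\mathbb B\cap X_\cD\subset\Lambda_{w_k}(X_\cD)$. Since $a\leq s_r\leq a^2$ for $r\in\cD$,
the choice of $k$ also gives
\begin{equation}\label{kbound}
mk\leq\frac{\log(1/\delta)}{\log a}\quad\text{and}\quad\frac1{s_{w_k}}\leq C(2L)^{mk}\delta .
\end{equation}

Along each branch of $\cT$ through $w_k$ we stop at the first word $w$ after $w_k$ with $(2L)^{|w|}/s_w\leq\delta$.
Let $\mathcal W$ be the set of these words. If $w\in\cT_{k+j}$ extends $w_k$ and $a\geq4L^2$, then~\eqref{kbound} shows that
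\[
\frac{(2L)^{|w|}}{s_w}\leq C(2L)^{2mk}\left(\frac{2L}a\right)^{mj}\delta\leq C(2L)^{2mk}a^{-mj/2}\delta .
\]
So every branch is stopped after at most $j_0$ steps, for some $j_0$ with $a^{mj_0}\leq C(2L)^{4mk}$.
No word of $\mathcal W$ is a prefix of another one. By~\eqref{branch} and~\eqref{kbound}, a line parallel to $e_1$ therefore meets at most
\[
a^{C_2\eta mj_0}\leq C(2L)^{4C_2\eta mk}\leq C\delta^{-C_3\eta/\log a}
\]
of the sets $\Lambda_w(T_a)$ with $w\in\mathcal W$. Here $C_3:=4C_2\log(2L)$ depends only on $d$, $\alpha$ and~$L$.

Let $\mathcal W'$ be the set of $w\in\mathcal W$ for which $\Lambda_w(T_a)$ meets $\mathbb B$. By~\eqref{lipw}, these sets lie in the ball of
radius $(1+\diam T_a)\delta$ about $x$. Using~\eqref{mass}, the inequality $1/s_w\leq\delta$, then~\eqref{area} and finally the overlap
bound just obtained, we find that
\[
\mu(\mathbb B)\leq\delta^\eps\sum_{w\in\mathcal W'}\Delta_w
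\leq C\delta^\eps\sum_{w\in\mathcal W'}\cH^{d-1}(\proj\Lambda_w(T_a))\leq C\delta^{t-C_3\eta/\log a}.
\]
The mass distribution principle~\cite[Section~4.1]{Fal90} now yields
\[
\dim\Jb(f_a)\geq d-1+\frac{\log\log a-\log\log\log a+\log c-C_3\eta}{\log a}
\]
for all large $a$. Since $c$ may be taken arbitrarily close to $\kappa$ and $\eta$ arbitrarily small, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{exp}
We choose $\log\lambda$ with $|\im\log\lambda|\leq\pi$. A translation conjugates $E_\lambda$ to $z\mapsto e^z+\log\lambda$.
For this map we put $T:=\{z\colon\re z\geq0,\ |\im z|\leq\pi/2\}$ and, for $k\in\Z$,
\[
\sigma_k(z):=z+2\pi ik,\qquad y_k(z):=\sigma_k(z)-\log\lambda,\qquad\Lambda_k(z):=\log y_k(z),
\]
with the principal branch of the logarithm. With $\Z$ in place of $S$, the statements~\eqref{coding} and~\eqref{XD} and
Lemma~\ref{cover} hold with the same proofs.

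We have $|\Lambda_k'|=|\Lambda_k''/\Lambda_k'|=1/|y_k|\leq1/a$ on $T$, and
\[
|\Lambda_k(z)-\Lambda_k(\zeta)|\geq\frac{|z-\zeta|}{\max\{|y_k(z)|,|y_k(\zeta)|\}}\geq e^{-|z-\zeta|/a}|\Lambda_k'(z)|\,|z-\zeta|.
\]
As $\sum_{j\geq1}a^{-j}\leq1$, it follows for all words $w$ and all $z,\zeta\in T$ that
\begin{equation}\label{conf}
|\Lambda_w'(\zeta)|\leq e^{|z-\zeta|}|\Lambda_w'(z)|,\qquad
|\Lambda_w(z)-\Lambda_w(\zeta)|\geq e^{-|z-\zeta|}|\Lambda_w'(z)|\,|z-\zeta|.
\end{equation}
For $1<s\leq2$ let
\[
\Psi(s):=\frac1{2\pi}\int_\R\frac{du}{(1+u^2)^{s/2}}=\frac{\Gamma\!\left(\frac{s-1}2\right)}{2\sqrt\pi\,\Gamma\!\left(\frac s2\right)}.
\]
This function decreases from $\infty$ to $1/2$, and $\Psi(s)\sim1/(\pi(s-1))$ as $s\to1$. Hence~\eqref{tau} has a unique solution.
In this section we put $\eps:=\tau-1$. Then $\pi\eps a^\eps\to1$ and $\eps\sim\log\log a/\log a$.
\begin{lemma}\label{sum}
Uniformly for $z\in T$ and $1<s\leq2$ we have
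\[
\sum_{k\in\Z}|y_k(z)|^{-s}=\Psi(s)\,(a+\re z)^{1-s}\big(1+O(a^{-2})\big).
\]
If $s\geq1+\eps/2$ and $N:=(\log a)^2$, then the terms with $|y_k(z)|\geq e^N/2$ contribute $O(a^{-2})$.
\end{lemma}
\begin{proof}
Let $b:=a+\re z$ and $\psi(u):=(b^2+u^2)^{-s/2}$. We are summing $\psi$ over a translate of $2\pi\Z$. By the midpoint rule,
the sum differs from $\frac1{2\pi}\int_\R\psi=\Psi(s)b^{1-s}$ by $O(\int_\R|\psi''|)=O(b^{-1-s})$. Since $\Psi(s)\geq1/2$, the first
claim follows. For $Y\geq1$ there are $O(Y)$ indices $k$ with $|y_k(z)|\leq Y$. A dyadic decomposition thus bounds the terms in the
second claim by $O(e^{-\eps N/2}/\eps)$, and this is $O(a^{-2})$ because $\eps\log a\to\infty$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $\gamma:=\eps/a$, $\delta:=(\log a)^3/a^2$ and $t_\pm:=\tau-\gamma\pm\delta$. We will show that
$t_-\leq\dim\Jb(E_\lambda)$ and $\dim\Jr(E_\lambda)\leq t_+$ for large $a$. Note that $a^\delta=\exp(N^2/a^2)$. The function
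\[
g(z):=\exp(-\gamma\min\{\re z,N\})
\]
satisfies $1/2\leq g\leq1$ on $T$, and $g(\Lambda_k(z))=|y_k(z)|^{-\gamma}$ whenever $|y_k(z)|\leq e^N$.

Since $\Psi(\tau+\delta)\leq a^\eps$ and $\log(1+u)\geq u-u^2$ for $u\geq0$, Lemma~\ref{sum} gives for $z\in T$ that
\[
\begin{aligned}
\sum_{k\in\Z}|\Lambda_k'(z)|^{t_+}g(\Lambda_k(z))
&\leq\sum_{k\in\Z}|y_k(z)|^{-\tau-\delta}+O(a^{-2})\\
&\leq a^{-\delta}\left(1+\frac{\min\{\re z,N\}}a\right)^{-\eps}+O(a^{-2})\\
&\leq\exp\!\left(\frac{-(1-\eps)N^2+O(1)}{a^2}\right)g(z).
\end{aligned}
\]
For large $a$ the factor in front of $g(z)$ is at most some $q<1$ independent of $z$. Iteration yields
$\sum_{w\in\Z^m}|\Lambda_w'(z)|^{t_+}\leq2q^m$. By~\eqref{conf}, the hypothesis of Lemma~\ref{cover} holds with $t=t_+$ if $m$ is large.
Hence $\dim\Jr(E_\lambda)\leq t_+$.

Next let $T':=\{z\in T\colon\re z\leq N\}$ and $\cD:=\{k\colon|y_k(0)|\leq\frac34e^N\}$. For $z\in T'$ we have $|y_k(z)|\leq e^N$ if
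$k\in\cD$ and $|y_k(z)|\geq e^N/2$ otherwise. In particular, $\Lambda_k(T')\subset T'$ for $k\in\cD$.
Since $\Psi(\tau-\delta)\geq a^\eps$ and $\log(1+u)\leq u$, Lemma~\ref{sum} gives for $z\in T'$ that
\[
\begin{aligned}
\sum_{k\in\cD}|\Lambda_k'(z)|^{t_-}g(\Lambda_k(z))
&\geq a^{\delta}\left(1+\frac{\re z}a\right)^{-\eps}-O(a^{-2})\\
&\geq\exp\!\left(\frac{N^2-O(1)}{a^2}\right)g(z).
\end{aligned}
\]
For large $a$ it follows that $\sum_{w\in\cD^m}|\Lambda_w'(0)|^{t_-}\to\infty$ as $m\to\infty$. By~\eqref{conf} we may apply
Lemma~\ref{ifs} to the maps $\Lambda_w$, $w\in\cD^m$, on $X_\cD\subset T'$, with $b_w:=e^{-2\diam T'}|\Lambda_w'(0)|$ and $m$ large.
This gives $\dim\Jb(E_\lambda)\geq\dim X_\cD\geq t_-$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} W. Bergweiler, Karpi\'nska's paradox in dimension 3. Duke Math. J. 154 (2010), 599--630.
\bibitem{BCW} W. Bergweiler, W. Cui and L. Wang, On the Hausdorff dimension of the set of non-escaping points in the Julia set.
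arXiv:2609.15412.
\bibitem{BD} W. Bergweiler and J. Ding, Non-escaping points of Zorich maps. arXiv:1910.13096.
\bibitem{BL} P. Bougerol and J. Lacroix, Products of Random Matrices with Applications to Schr\"odinger Operators.
Birkh\"auser, Boston, 1985.
\bibitem{DK} R. L. Devaney and M. Krych, Dynamics of $\exp(z)$. Ergodic Theory Dynam. Systems 4 (1984), 35--52.
\bibitem{Fal88} K. J. Falconer, The Hausdorff dimension of self-affine fractals. Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.
\bibitem{Fal90} K. J. Falconer, Fractal Geometry: Mathematical Foundations and Applications. Wiley, Chichester, 1990.
\bibitem{Fal92} K. J. Falconer, The dimension of self-affine fractals II. Math. Proc. Cambridge Philos. Soc. 111 (1992), 169--179.
\bibitem{Fal94} K. J. Falconer, Bounded distortion and dimension for non-conformal repellers.
Math. Proc. Cambridge Philos. Soc. 115 (1994), 315--334.
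\bibitem{FK} K. J. Falconer and T. Kempton, Planar self-affine sets with equal Hausdorff, box and affinity dimensions.
Ergodic Theory Dynam. Systems 38 (2018), 1369--1388.
\bibitem{Kar} B. Karpi\'nska, Area and Hausdorff dimension of the set of accessible points of the Julia sets of $\lambda e^z$ and
$\lambda\sin z$. Fund. Math. 159 (1999), 269--287.
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs.
arXiv:2608.30744.
\bibitem{McM} C. McMullen, Area and Hausdorff dimension of Julia sets of entire functions.
Trans. Amer. Math. Soc. 300 (1987), 329--342.
\bibitem{UZ} M. Urba\'nski and A. Zdunik, The finer geometry and dynamics of the hyperbolic exponential family.
Michigan Math. J. 51 (2003), 227--250.
\bibitem{Wang} Wang, Asymptotic behaviors of Hausdorff dimensions of radial Julia sets of exponential and cosine functions.
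Cited after~\cite{BCW}.
\bibitem{Zha} Y. Zhang, Dynamical upper bounds for Hausdorff dimension of invariant sets.
Ergodic Theory Dynam. Systems 17 (1997), 739--756.
\bibitem{Zor} V. A. Zorich, A theorem of M. A. Lavrent'ev on quasiconformal space maps. Math. USSR Sb. 3 (1967), 389--403.
\end{thebibliography}
\end{document}
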